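\documentclass[pre,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{result}{Result}

\begin{document}

\title{Compact flatband modes with spin-orbit coupling: unequal interactions and exact stability theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analytical theory of nonlinear compact localized states (CLSs) in the diamond chain with spin-orbit coupling (SOC). All two-cell CLSs are classified. Besides the known states, which need equal interaction coefficients, there are compact spin vortices, which exist for arbitrary coefficients in a suitable Zeeman field. For equal coefficients, the stability problem of the infinite chain is reduced to one explicit algebraic equation. It shows that the CLSs are unstable next to the flatband for every SOC strength and polarization, contrary to earlier numerical findings. At high frequencies we prove a universal bound. On any bipartite network with the Kerr nonlinearity, a CLS of any size which occupies one sublattice is spectrally stable once its frequency exceeds $5/2$ times the top of the linear spectrum. The SOC chain shows that $5/2$ cannot be lowered. At large norm, attractive spin vortices are stable if and only if the product of the self-interaction coefficients is at least the square of the cross-interaction one.
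\end{abstract}

\maketitle

\section{Introduction}

Destructive interference can stop the transport of waves in a perfectly periodic lattice. The spectrum then contains a flatband (FB), whose eigenmodes may be chosen as compact localized states (CLSs) \cite{review}. Such lattices have been built of optical waveguides and for Bose-Einstein condensates \cite{exp}. Since both media are nonlinear, one needs to know which CLSs survive the interactions, and which of those are stable.

Gligori\'c \textit{et al.} \cite{source} raised these questions for a binary condensate with spin-orbit coupling (SOC) in the diamond chain. They found exact two-cell nonlinear CLSs, under the condition that all three interaction coefficients are equal. Their numerical analysis indicated two stability areas, one adjacent to the FB inside the minigap, and one deep in the semi-infinite gap (SIG).

Later work mostly dealt with scalar models. Danieli, Maluckov and Flach \cite{danieli} showed that a CLS persists precisely when its density is uniform. They also observed numerically that overlapping CLSs may be unstable at weak nonlinearity. Stability boundaries for the scalar diamond chain were computed in Ref.~\cite{zegadlo}, and chains whose bands are all flat were treated in Refs.~\cite{cages,zigzag}. The closest rigorous work is that of Shi, Parker, Kevrekidis and Weinstein \cite{shi}. They used the finite rank of the linearized interaction to derive a sharp stability criterion for a FB located at the \emph{edge} of the spectrum. They left open the case of a FB in its interior, asking whether the compact states are then destabilized by radiation. The SOC chain is of this kind.

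Here we remove the equal-coefficient restriction of Ref.~\cite{source} and treat the stability analytically. We show that the stability area next to the FB does not exist in the infinite chain. In the SIG we prove stability with an optimal constant, which holds on all bipartite networks. We use the finite-rank reduction, as in Ref.~\cite{shi}, and two other known ideas. One is the resonance of a band-edge mode with an inverted band, found perturbatively for gap solitons \cite{psk}. The other is the counting of negative-energy directions \cite{krein}.

Section II presents the model. The linear CLSs and the Green's function on their support are obtained in Section III. Section IV deals with the nonlinear modes: their existence, the characteristic equation, and the stability in the minigaps and in the SIG. Section V lists the conclusions and what remains open.

\section{Model equations}

\subsection{The two-component system}

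Cell $n$ of the chain carries three spinors $a_n,b_n,c_n\in\mathbb{C}^2$, with components labeled $\pm$. Let $\lambda=\tan\theta>0$ be the SOC strength, and put $X=e^{i\theta\sigma_x}$, $Y=e^{i\theta\sigma_y}$. We divide the equations of Ref.~\cite{source} by $2\sqrt{1+\lambda^2}$ and absorb this factor into the time and the coefficients. This gives
\begin{gather}
i\dot\psi+H\psi+B\sigma_z\psi+\mathrm{diag}\left(\gamma|\psi^+|^2+\zeta|\psi^-|^2,\ \zeta|\psi^+|^2+\gamma_1|\psi^-|^2\right)\psi=0,\label{gpe}\\
(H\psi)_{a_n}=\tfrac12(Xb_n+Yb_{n+1}),\qquad (H\psi)_{c_n}=\tfrac12(Y^\dagger b_n+X^\dagger b_{n+1}),\label{A}\\
(H\psi)_{b_n}=\tfrac12(X^\dagger a_n+Y^\dagger a_{n-1}+Yc_n+Xc_{n-1}).\label{Ad}
\end{gather}
Here $B$ is the Zeeman field, $\gamma,\gamma_1$ are the self-interaction coefficients, and $\zeta$ is the cross-interaction one. We call $\gamma=\gamma_1=\zeta$, $B=0$ the \emph{Manakov case}. A stationary state is written as $\Phi e^{i\mu t}$. In the units of Ref.~\cite{source} its frequency is
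\begin{equation}
E=-2\sqrt{1+\lambda^2}\,\mu .
\end{equation}

We use the rotated Pauli matrices $\tau_1=(\sigma_x+\sigma_y)/\sqrt2$, $\tau_2=(\sigma_y-\sigma_x)/\sqrt2$, $\tau_3=\sigma_z$, and
\begin{equation}
S=\frac{\lambda^2}{1+\lambda^2},\qquad C=\sqrt{1-S^2}=\frac{\sqrt{1+2\lambda^2}}{1+\lambda^2},\qquad Z=e^{i\kappa\tau_2},\qquad \kappa=\arctan(\sqrt2\lambda).
\end{equation}
Direct multiplication yields
\begin{equation}
X^\dagger Y=CZ+iS\tau_3,\qquad YX^\dagger=CZ-iS\tau_3.\label{XY}
\end{equation}
Let $A$ be the map (\ref{A}) from the $b$ sites to the $a,c$ sites. In the variables $\beta_n=Z^nb_n$, Eq.~(\ref{XY}) gives
\begin{equation}
(A^\dagger A\beta)_n=\beta_n+(C/2)(\beta_{n+1}+\beta_{n-1}).\label{AA}
\end{equation}
Thus the spectrum of $H$ consists of the FB at zero and two dispersive bands $\pm[\epsilon_-,\epsilon_+]$, with $\epsilon_\pm=\sqrt{1\pm C}$. The minigaps are $0<|\mu|<\epsilon_-$, and the SIGs are $|\mu|>\epsilon_+=\|H\|$.

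\subsection{Equations for small perturbations}

Let $P$ project onto the sites occupied by a CLS $\Phi$, which we call its \emph{core}. Choose the phases of the basis so that all components of $\Phi$ are nonnegative. For each state considered below, the substitution $\psi=e^{i\mu t}(\Phi+\eta)$ leads to
\begin{equation}
i\dot\eta=K\eta-w(\eta+\bar\eta),\qquad K=(1-P)V-H,\qquad V=\mu-B\sigma_z.\label{lin}
\end{equation}
The bar denotes complex conjugation. The onsite part of $K$ vanishes on the core because $\Phi$ is stationary. The real symmetric matrix $w$ acts on the core site $j$ as
\begin{equation}
w_j=\begin{pmatrix}\gamma(\Phi_j^+)^2&\zeta\Phi_j^+\Phi_j^-\\ \zeta\Phi_j^+\Phi_j^-&\gamma_1(\Phi_j^-)^2\end{pmatrix}.
\end{equation}
Setting $\eta=\xi e^{-i\omega t}+\bar\chi e^{i\bar\omega t}$ and $\Psi=(\xi,\chi)$, we obtain
\begin{equation}
L\Psi=\omega J\Psi,\qquad L=\begin{pmatrix}K-w&-w\\-w&\bar K-w\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.\label{ev}
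\end{equation}
Throughout, \emph{stable} means that the spectrum of $JL$ in $\ell^2$ is real. The operator $JL$ differs from a self-adjoint one by a finite-rank term. Hence its nonreal spectrum consists of eigenvalues, and an unstable state has an exponentially growing localized mode.

For a matrix $M$, we write $\re M=(M+M^\dagger)/2$ and $\im M=(M-M^\dagger)/2i$.

\section{Linear compact localized states and the Green's function}

By a two-cell CLS we mean a nonzero stationary state supported on $a_{-1},c_{-1},a_0,c_0$. Its equations at the $b$ sites are linear, with or without interactions. Those at $b_{-1}$ and $b_1$ give $(a_{-1},c_{-1})=(Xu,-Y^\dagger u)$ and $(a_0,c_0)=(Yv,-X^\dagger v)$ for some spinors $u,v$. By Eq.~(\ref{XY}), the one at $b_0$ reads $iS\tau_3(v-u)=0$. So the linear two-cell CLSs are exactly
\begin{equation}
\Phi[u]:\qquad(a_{-1},c_{-1},a_0,c_0)=(Xu,\,-Y^\dagger u,\,Yu,\,-X^\dagger u).\label{cls}
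\end{equation}
Each site has the density $\rho=|u|^2$, and the norm is $N=4\rho$. The \emph{polarization} is the unit vector with components $s_k=\hat u^\dagger\tau_k\hat u$, where $\hat u=u/|u|$.

Write a general field on the core as $(X\eta_1,-Y^\dagger\eta_2,Y\eta_3,-X^\dagger\eta_4)$, and make the unitary change of variables
\begin{equation}
r=\tfrac12\sum_j\eta_j,\qquad q=-\tfrac{i}{2}\tau_3(\eta_1+\eta_2-\eta_3-\eta_4),\qquad p_\pm=\tfrac12\left[Z(\eta_3-\eta_4)\pm Z^\dagger(\eta_1-\eta_2)\right].\label{coord}
\end{equation}
By Eq.~(\ref{XY}), the field $PAb$ has the coordinates
\begin{equation}
r=0,\qquad q=S\beta_0,\qquad p_+=C\beta_0+\tfrac12(\beta_1+\beta_{-1}),\qquad p_-=\tfrac12(\beta_1-\beta_{-1}).\label{PA}
\end{equation}
The coordinate $r$, which describes the states (\ref{cls}), decouples. No spin matrices remain in Eqs.~(\ref{AA}) and (\ref{PA}). Therefore $G_0(z)=P(z-H)^{-1}P$ acts on $(q,p_+,p_-)$ as a spin-independent $3\times3$ matrix.

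To find it, define $x$ and $R$ by
\begin{equation}
z^2=1+\frac C2\left(x+\frac1x\right),\quad|x|<1,\qquad R=\frac C2\left(\frac1x-x\right),\qquad R^2=(z^2-1)^2-C^2.\label{x}
\end{equation}
The kernel of $(z^2-A^\dagger A)^{-1}$ is $x^{|n-n'|}/R$. On the $a,c$ sites the resolvent of $H$ equals $z^{-1}[1+A(z^2-A^\dagger A)^{-1}A^\dagger]$. Using Eq.~(\ref{PA}), we get
\begin{equation}
G_0=\frac1z\left(1+\frac xC\,\Pi+\frac{gg^T}{R}\right),\qquad G_0^{-1}=z-\frac{hh^T}{z}-\Sigma\,\Pi,\qquad\Sigma=\frac{zx}{x+C}=\frac{z}{z^2+R},\label{G0}
\end{equation}
where $\Pi=\mathrm{diag}(0,1,1)$, $g=(S,C+x,0)^T$ and $h=(S,C,0)^T$. The inverse follows from the Sherman-Morrison formula and the identity $R+1+Cx=z^2$.

\section{Nonlinear localized modes}

\subsection{Nonlinear CLSs for arbitrary interactions}

\begin{result}
The two-cell CLSs of Eq.~(\ref{gpe}) are the states (\ref{cls}) of the following two types, and no others.

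(i) In the Manakov case, $u$ is arbitrary and $\mu=\gamma\rho$.

(ii) For any $\gamma,\gamma_1,\zeta$, the spinor $u$ is an eigenvector of $\sigma_z$, and
\begin{equation}
\mu=\tfrac12(V_++V_-),\qquad B=\tfrac12(V_--V_+),\qquad V_+=\gamma\rho_++\zeta\rho_-,\qquad V_-=\zeta\rho_++\gamma_1\rho_-.\label{vortex}
\end{equation}
Here $(\rho_+,\rho_-)=\rho(\cos^2\theta,\sin^2\theta)$ for $u\propto(1,0)$, and $\rho_\pm$ are interchanged for $u\propto(0,1)$.
\end{result}

Only the equations on the core remain to be solved. The component densities at site $j$ are $\rho(1\pm n_j)/2$, where the four numbers $n_j$ are
\[
s_z\cos2\theta\pm s_x\sin2\theta,\qquad s_z\cos2\theta\pm s_y\sin2\theta,
\]
with $s_{x,y,z}=\hat u^\dagger\sigma_{x,y,z}\hat u$. Introduce the affine functions
\[
F_+(n)=B-\mu+\tfrac\rho2[\gamma(1+n)+\zeta(1-n)],\qquad F_-(n)=-B-\mu+\tfrac\rho2[\zeta(1+n)+\gamma_1(1-n)].
\]
The equations say that $F_\pm(n_j)=0$ unless $n_j=\mp1$.

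If $s_x=s_y=0$, all $n_j$ coincide and lie in $(-1,1)$, which gives type (ii). If $|s_x|\neq|s_y|$, the $n_j$ take at least three values. If $|s_x|=|s_y|>0$, they take two values, both of modulus at most $(s_z^2+s_x^2)^{1/2}<1$. In the last two cases each $F_\pm$ has two zeros and so vanishes identically. This gives type (i) and completes the proof.

For $u\propto(1,0)$, the ratio $\psi^-/\psi^+$ equals $-i\lambda,-\lambda,i\lambda,\lambda$ at the sites $c_0,a_0,a_{-1},c_{-1}$, which encircle $b_0$. We therefore call the states (ii) compact \emph{spin vortices}. They exist at every norm, with one value of $B$. No Zeeman field is needed for $u\propto(1,0)$ if
\begin{equation}
\gamma-\zeta=\lambda^2(\gamma_1-\zeta).
\end{equation}
An example is $\lambda=1$, $\gamma=\gamma_1$, with any $\zeta$, including $\zeta=0$. Thus the equal-coefficient condition of Ref.~\cite{source} is necessary for all polarizations except two.

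\subsection{The characteristic equation}

In this subsection and the next we consider the Manakov case. We take $\mu>0$, since the map $\psi\to\sigma_y\bar\psi$, combined with $b_n\to-b_n$, reverses the signs of $\gamma$ and $\mu$.

Now $K=\mu-H-\mu P$. The last term of Eq.~(\ref{lin}) is $-2\mu\sum_je_j\re\langle e_j,\eta\rangle$, where $e_j$ is the core field with $\eta_j=\hat u$ and zeros at the other sites. This sum is unchanged by real orthogonal transformations of the $e_j$. We pass to $\frac12\sum e_j$, which lies in the decoupled $r$ sector and contributes only $\omega=0$, and to three more vectors. In the coordinates $(q,p_+,p_-)$ they are
\begin{equation}
f_0=(-i\tau_3\hat u,\,0,\,0),\qquad f_1=(0,\,\cos\kappa\,\hat u,\,i\sin\kappa\,\tau_2\hat u),\qquad f_2=(0,\,i\sin\kappa\,\tau_2\hat u,\,\cos\kappa\,\hat u).
\end{equation}
The $f_j$ are orthonormal.

Let $G(z)=P(z-H-\mu P)^{-1}P=(G_0^{-1}-\mu)^{-1}$. Put
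\[
\nu=\mu-z,\qquad \ell=\nu+\Sigma,\qquad \Delta=z\nu\ell+C^2\nu+S^2\ell.
\]
By Eq.~(\ref{G0}), the nonzero entries of the symmetric matrix $G$ are
\begin{equation}
G_{qq}=-\frac{z\ell+C^2}{\Delta},\qquad G_{++}=-\frac{z\nu+S^2}{\Delta},\qquad G_{q+}=\frac{SC}{\Delta},\qquad G_{--}=-\frac1\ell.\label{G}
\end{equation}
The matrix $\mathcal G_{jk}=\langle f_j,Gf_k\rangle$ has an antisymmetric off-diagonal part, and
\begin{gather*}
\mathcal G_{00}=G_{qq},\qquad\mathcal G_{11}=\cos^2\!\kappa\,G_{++}+\sin^2\!\kappa\,G_{--},\qquad\mathcal G_{22}=\sin^2\!\kappa\,G_{++}+\cos^2\!\kappa\,G_{--},\\
\mathcal G_{01}=is_3\cos\kappa\,G_{q+},\qquad\mathcal G_{02}=is_1\sin\kappa\,G_{q+},\qquad\mathcal G_{12}=is_2\sin\kappa\cos\kappa\,(G_{++}-G_{--}).
\end{gather*}

For nonreal $\omega$, Eq.~(\ref{ev}) is equivalent to
\[
\xi=\mu(K-\omega)^{-1}\sum_j\alpha_jf_j,\qquad\chi=\mu(\bar K+\omega)^{-1}\sum_j\alpha_j\bar f_j,\qquad\alpha_j=\langle f_j,\xi\rangle+\langle\bar f_j,\chi\rangle.
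\]
Eliminating $\xi$ and $\chi$ gives $M\alpha=0$, with
\begin{equation}
M(\omega)=1-\mu\left[\mathcal G(\mu-\omega)+\mathcal G(\mu+\omega)^T\right].\label{M}
\end{equation}
Denote the diagonal entries of $M$ by $d_0,d_1,d_2$, and let $G^o=G(\mu-\omega)-G(\mu+\omega)$. Expanding $D=\det M$ proves the following.

\begin{result}
The unstable eigenvalues of a two-cell Manakov CLS in the infinite chain are exactly the zeros, in $\im\omega>0$, of the algebraic function
\begin{equation}
D=d_0d_1d_2-\mu^2\left(s_3^2d_2\cos^2\!\kappa+s_1^2d_1\sin^2\!\kappa\right)(G^o_{q+})^2-\mu^2s_2^2d_0\sin^2\!\kappa\cos^2\!\kappa\,(G^o_{++}-G^o_{--})^2.\label{D}
\end{equation}
\end{result}

The function $D$ is analytic in the upper half-plane and tends to $1$ at infinity.

We also need the fact that all three channels radiate. If $z$ tends from below to an interior point of a dispersive band, then
\begin{equation}
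\im\mathcal G(z)>0\qquad\text{provided that}\quad z\nu+S^2\neq0.\label{rad}
\end{equation}
Indeed, $G^{-1}=-(\nu+hh^T/z+\Sigma\Pi)$, and $\im\Sigma>0$ at such a point. A null vector of $G^{-1}$ would be annihilated by $\Pi$, which $SC\neq0$ forbids. So $G$ is finite, and $\im G=(\im\Sigma)\,G^\dagger\Pi G\geq0$.

Suppose that $\varphi=\sum\alpha_jf_j\neq0$ satisfies $\Pi G\varphi=0$. Then $\varphi=((z\nu+S^2)v,\,SCv,\,0)$ for a spinor $v\neq0$, and so $(\alpha_1,\alpha_2)\neq0$. The $p_-$ component of $\varphi$ then vanishes only if $\hat u$ is an eigenvector of $\tau_2$. In that case the $p_+$ component gives $v\parallel\hat u$, while the $q$ component gives $v\parallel\tau_3\hat u\perp\hat u$. This contradiction proves Eq.~(\ref{rad}).

\subsection{Nonlinear CLSs in the minigaps}

Define $\mu_0,\mu_1>0$ by
\begin{equation}
4(1+2C^2)\mu_0^4+4(1+C^4)\mu_0^2=S^2(4C^4-S^2),\qquad12\mu_1^2=4S^2-1,\label{mu01}
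\end{equation}
setting either to zero when its right-hand side is not positive. Thus $\mu_0>0$ for $\lambda^2<(3+\sqrt{17})/2$, and $\mu_1>0$ for $\lambda>1$.

\begin{result}
Two-cell Manakov CLSs have the following instabilities.

(a) For every $\lambda>0$ and every polarization, there is an oscillatory instability if $0<\mu\leq C/12$, that is, if
\begin{equation}
0<|E|\leq\frac16\sqrt{\frac{1+2\lambda^2}{1+\lambda^2}}.\label{small}
\end{equation}
For $\lambda\leq1/3$ this interval contains the entire minigap.

(b) For every polarization there is a purely growing mode if $0<\mu<\mu_0$ and $\mu\neq\mu_1$. If $s_2=0$, there is also one for $0<\mu<\mu_1$. For all $\lambda$, one has $\max(\mu_0,\mu_1)\geq\epsilon_-/2$.

(c) Given $\delta>0$ and sufficiently large $\lambda$, all states with $0<\mu\leq2-\delta$ are unstable. For $\delta<1$ this covers the entire minigap and the dispersive band.
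\end{result}

\emph{Proof of (a).} We apply the argument principle in the quadrant $\re\omega>1$, $\im\omega>0$. Write $z=\mu-\omega$ and $z'=\mu+\omega$, and note that $\epsilon_+>1+2\mu$ and $\epsilon_-<1-\mu$.

We use the identity $\mu G=(1-\mu G_0)^{-1}-1$. A bound $\re G_0\leq k_0<1/\mu$ implies $\|(1-\mu G_0)^{-1}\|\leq(1-\mu k_0)^{-1}$. Hence
\begin{equation}
\re G_0(z)\leq\frac{3.4}{C},\quad\re G_0(z')\leq\frac{4.1}{C}\qquad\Longrightarrow\qquad\re M\geq3-\frac{12}{8.6}-\frac{12}{7.9}>0.\label{acc}
\end{equation}
The boundary of the quadrant consists of four parts.

(1) \emph{The line $\re\omega=1$.} Let $z_0=1\mp\mu$ be the modulus of the real part of $z$ or $z'$, respectively. By Eq.~(\ref{x}), $|R|^2$ is the product of the distances to the four band edges. So $|R|^2\geq C^2-(z_0^2-1)^2$. Since $|z_0^2-1|\leq25C/144$, we have $|R|\geq0.98\,C$.

The real part of the first equation (\ref{x}) gives $C\re x\leq\max(0,z_0^2-1)$. Therefore
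\[
|g|^2=1+2C\re x+|x|^2\leq2\max(1,z_0^2).
\]
Using $\re(1/z)<0$, we find from Eq.~(\ref{G0}) that
\[
\re G_0(z)\leq\frac{3.05}{C(1-\mu)},\qquad\re G_0(z')\leq\frac1C\left[\frac{2}{1+\mu}+2.05(1+\mu)\right].
\]
As $\mu\leq1/12$, Eq.~(\ref{acc}) applies.

(2) \emph{The segment $1\leq\omega\leq\epsilon_+-\mu$.} Both $z$ and $z'$ lie in the bands, where $x=e^{ik}$ with real $k$. Equation (\ref{G0}) gives
\[
z\re G_0(z)=\begin{pmatrix}1&-S/C&0\\-S/C&-1-C^{-1}\cos k&0\\0&0&1+C^{-1}\cos k\end{pmatrix},
\]
and likewise for $z'$. The norm of this matrix is at most $3/C$, and $|z|,|z'|\geq11/12$. So Eq.~(\ref{acc}) applies again. It extends to the endpoint $z'=\epsilon_+$, because $G^{-1}$ is continuous there and $G$ stays bounded.

(3) \emph{The ray $\omega\geq\epsilon_++\mu$.} Here $z\leq-\epsilon_+$, so $G^{-1}(z)\leq-\mu$ and $G(z)<0$. Also, $z'\geq\epsilon_++2\mu$ and $H+\mu P\leq\epsilon_++\mu$ give $\mu G(z')\leq1$. Hence $M>0$.

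(4) \emph{The interval $|\omega-\epsilon_+|<\mu$.} Now $z<-1$ lies inside the lower band, and $z\nu+S^2=z\omega+S^2<0$. The point $z'$ lies above the upper band, where $\mathcal G$ is Hermitian. By Eq.~(\ref{rad}), $\im M<0$, except at the finitely many poles of $\mathcal G(z')$.

There is at least one such pole. By Eq.~(\ref{G0}), the largest eigenvalue of $G_0(z')$ tends to $+\infty$ as $z'\downarrow\epsilon_+$. It is also at most $1/(z'-\epsilon_+)$. So it equals $1/\mu$ at some $z'\leq\epsilon_++\mu$, and $G$ has a pole there. Since $G$ is a block of the resolvent of a self-adjoint operator, the pole is simple and its residue is nonnegative. The residue $Q\geq0$ of $\mathcal G^T$ is nonzero, because $\mathrm{tr}\,\mathcal G=\mathrm{tr}\,G$.

On all four parts, therefore, no eigenvalue of $M$ meets $(-\infty,0]$. The winding of $D$ comes only from small semicircles passing above the poles $\omega_*$. There
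\[
M=-\frac{\mu Q}{\omega-\omega_*}+M_{\rm reg}(\omega),\qquad\im M_{\rm reg}(\omega_*)<0.
\]
The bounded eigenvalues of $M$ tend to those of $M_{\rm reg}(\omega_*)$ compressed to $\ker Q$, and so stay in the lower half-plane. The large eigenvalues, whose number is $\mathrm{rank}\,Q$, start just below the positive axis. They pass through the upper half-plane and end just below the negative axis. Each thus crosses the negative axis once, counterclockwise. Hence $D$ has $\sum\mathrm{rank}\,Q\geq1$ zeros in the quadrant.

Finally, for $\lambda\leq1/3$ one has $\epsilon_-<0.071<C/12$. $\square$

\emph{Proof of (b).} Let $0<\mu<\epsilon_-$. The entries (\ref{G}) are regular at $z=\mu$, where $R=-[(1-\mu^2)^2-C^2]^{1/2}$. They give
\begin{equation}
S^2d_0(0)=S^2+2(1+C^2)\mu^2+2C^2R,\qquad d_1(0)=d_2(0)=1+2\mu^2+2R.
\end{equation}
Both expressions increase with $\mu$ and are positive at $\mu=\epsilon_-$. Squaring shows that they are negative exactly for $\mu<\mu_0$ and $\mu<\mu_1$, respectively.

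On the imaginary axis, the $d_j$ and $D$ are real and tend to $1$, while $G^o$ is imaginary. If $\mu<\mu_0$ and $\mu\neq\mu_1$, then $D(0)=d_0d_1^2<0$. So $D$ has a zero on the positive imaginary axis.

If $s_2=0$ and $\mu<\mu_1$, move up that axis to the first point at which $\max(d_1,d_2)=0$. There Eq.~(\ref{D}) is a combination of $d_1$ and $d_2$ with nonnegative coefficients. So $D\leq0$, and a zero exists again.

It remains to compare the thresholds with $\epsilon_-/2$. The inequality $\mu_1\geq\epsilon_-/2$ is equivalent to $C\leq3/4$. The inequality $\mu_0\geq\epsilon_-/2$ is equivalent to
\[
(1-C)(3C^{-2}+2C^{-1}+1)^2\leq3(3+5C).
\]
This is an equality at $C=3/4$, and by monotonicity it holds for all larger $C$. $\square$

\emph{Proof of (c).} Otherwise there is a sequence of stable states with $C\to0$ and $\mu\to\mu_*\in[0,2)$. For $C\to0$ all bands become flat, as in an Aharonov-Bohm cage \cite{cages}. In this limit $\Sigma\to z/(2z^2-1)$, $G_{q+}\to0$ and $G_{++}-G_{--}\to0$.

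If $\mu_*>0$, then $D\to d_0d_1^2$ locally uniformly in the upper half-plane, where, with $\mu=\mu_*$,
\begin{equation}
d_0\big|_{C=0}=\frac{\omega^4-(2+\mu^2)\omega^2+1+2\mu^2}{(1-\omega^2)^2-\mu^2\omega^2}.\label{cage}
\end{equation}
As a quadratic in $\omega^2$, the numerator has the discriminant $\mu^2(\mu^2-4)<0$. So it has zeros in the upper half-plane.

If $\mu_*=0$, put $\omega=\mu\Omega$. At $z=\mu(1\mp\Omega)$ we have $\Sigma/z\to-1$. Then $\mu G_{qq}$ and $\mu G_{q+}$ tend to $0$, while $\mu G_{++}$ and $\mu G_{--}$ tend to $(1\mp2\Omega)^{-1}$. Thus $D\to[1-2/(1-4\Omega^2)]^2$, which vanishes at $\Omega=i/2$.

In both cases Hurwitz's theorem contradicts the assumed stability. $\square$

Result 3 disagrees with the numerical conclusions of Ref.~\cite{source}. There, nearly the whole minigap was found stable for weak SOC. So was the state with $\lambda=2$, $E=-0.0009$, which satisfies Eq.~(\ref{small}). A plausible reason is that the growth is slow. The anti-Hermitian part of $JL$ has the norm $\mu$, so in the original units no growth rate exceeds $|E|$. Moreover, the mechanism in (a) uses a continuous band, which a short chain does not have.

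\subsection{Localized modes in the semi-infinite gap}

The following bound is not tied to the diamond chain. We call a bounded self-adjoint hopping operator \emph{bipartite} if it only connects sites of two different sublattices. The dimension, the fluxes and the SOC are arbitrary, and periodicity is not required.

\begin{result}
Let $H$ be bipartite, and let the linearization have the form (\ref{lin}), with a finite core contained in one sublattice. Suppose that $V\geq m>0$ and $0\leq w\leq\Lambda$. Then the state is stable if
\begin{equation}
2m^2>\|H\|\,(3m+2\Lambda).\label{crit}
\end{equation}
In particular, for the scalar Kerr or Manakov nonlinearity, every compact stationary state on one sublattice is stable if
\begin{equation}
|\mu|>\tfrac52\|H\|.\label{52}
\end{equation}
The constant $5/2$ cannot be lowered. For all sufficiently large $\lambda$, every two-cell Manakov CLS of the SOC chain with $\mu=5/2$ is unstable, while $\|H\|\to1$ as $\lambda\to\infty$.
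\end{result}

\emph{Proof of the bound.} Let $d=\mathrm{rank}\,P$. Choose $\epsilon>\|H\|$ such that Eq.~(\ref{crit}) still holds with $\epsilon$ in place of $\|H\|$. Put $\omega_0=m-\epsilon>0$ and $\sigma=\epsilon^2/(m+\omega_0)$. We first show that each of $L\mp\omega_0J$ is positive on a subspace of codimension $d$.

For $\xi\neq0$,
\[
\langle\xi,(K-\omega_0)\xi\rangle\geq\langle\xi,(\epsilon-H)\xi\rangle-m\|P\xi\|^2>-m\|P\xi\|^2.
\]
Split $\chi\neq0$ into its parts $\chi_1,\chi_2$ on the two sublattices, with the core in the first one. Then
\[
\langle\chi,\bar H\chi\rangle\leq2\|H\|\|\chi_1\|\|\chi_2\|<\sigma\|\chi_1\|^2+(m+\omega_0)\|\chi_2\|^2.
\]
Since $\sigma<m+\omega_0$, it follows that $\langle\chi,(\bar K+\omega_0)\chi\rangle>(\omega_0-\sigma)\|P\chi\|^2$. The interaction contributes $-\langle\xi+\chi,w(\xi+\chi)\rangle\geq-\Lambda\|P(\xi+\chi)\|^2$.

Now impose the $d$ conditions $P\xi=-\Lambda P\chi/(m+\Lambda)$. For $\Psi\neq0$, the three estimates add up to
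\[
\langle\Psi,(L-\omega_0J)\Psi\rangle>\left(\omega_0-\sigma-\frac{m\Lambda}{m+\Lambda}\right)\|P\chi\|^2=\left(\frac{m^2}{m+\Lambda}-\frac{2m\epsilon}{2m-\epsilon}\right)\|P\chi\|^2\geq0.
\]
The last step is Eq.~(\ref{crit}). The same argument with $\xi$ and $\chi$ interchanged applies to $L+\omega_0J$. Hence the form of
\[
\mathcal A=(L-\omega_0J)\oplus(L+\omega_0J)
\]
is positive on a subspace of codimension $2d$.

Next consider the vectors $(\Psi',\Psi')$ with $\Psi'$ supported on the core. They span $2d$ dimensions. On them the form equals $2\langle\Psi',L\Psi'\rangle\leq0$, because $PKP=0$ and $w\geq0$.

Suppose that $L\Psi=\omega J\Psi$, with $\Psi\neq0$ and $\omega$ nonreal. Then $\langle\Psi,J\Psi\rangle=0$. Define
\[
\Theta=\big((\omega+\omega_0)\Psi,\,-(\omega-\omega_0)\Psi\big),\qquad\text{so that}\qquad\mathcal A\Theta=(\omega^2-\omega_0^2)\,(J\Psi,-J\Psi).
\]
The vector $\mathcal A\Theta$ is orthogonal to $\Theta$ and to every $(\Psi',\Psi')$. Since $\omega\neq0$, the vector $\Theta$ is not of the latter form. So the form of $\mathcal A$ is nonpositive on a space of dimension $2d+1$. That space must intersect the positive subspace of codimension $2d$, which is impossible. This proves stability under Eq.~(\ref{crit}).

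For the Kerr or Manakov nonlinearity, $H\Phi$ vanishes on the core, so $\gamma|\Phi_j|^2=\mu$ at every core site. For $\mu>0$ we can then take $m=\Lambda=\mu$, which gives Eq.~(\ref{52}). Complex conjugation reduces $\mu<0$ to this case, with $H$ replaced by $-\bar H$. $\square$

\emph{Proof of optimality.} Take $\mu=5/2$, small $C$, and $\omega=3/2+C\Omega$ with $|\Omega|\leq1/4$. Then $z=1-C\Omega$ and $z'=4+C\Omega$. At $z$, Eq.~(\ref{x}) reads $(x+1/x)/2=-2\Omega+C\Omega^2$. So $x$ continues analytically from $\im\Omega>0$ to the whole disc, stays away from zero, and gives $\Sigma(z)=1+O(C)$. At $z'$ we have $\Sigma\to4/31$.

By Eq.~(\ref{G}), $M$ is then analytic in the disc, its off-diagonal entries are $O(C)$, and $d_1,d_2\to3/17$. Since $-1/G_{qq}=\nu+S^2\ell/(z\ell+C^2)$, the entry $d_0$ differs from Eq.~(\ref{cage}) by $O(C^2)$. For $\mu=5/2$, that function has a simple zero at $\omega=3/2$, with slope $9/10$.

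Let $F$ be the Schur complement in $M$ of its lower $2\times2$ block. Uniformly in the disc,
\[
F=C\left[\tfrac{9}{10}\Omega+O(C)\right].
\]
By Rouch\'e's theorem, $F$ has a zero $\Omega_0=O(C)$. By Cauchy's estimate, $\re(dF/d\Omega)>0$ near it.

For real $\Omega$, Eq.~(\ref{rad}) gives $\im M<0$. As $F=\alpha^\dagger M\alpha$ for a vector $\alpha$ with $\alpha_0=1$, we have $\im F<0$ there. Integration along the vertical segment from $\Omega_0$ to $\re\Omega_0$ shows that $\im F(\re\Omega_0)$ equals $-\im\Omega_0$ times the mean value of $\re(dF/d\Omega)$. Hence $\im\Omega_0>0$, and $D$ has a zero in the upper half-plane. $\square$

For the SOC chain, in the units of Ref.~\cite{source}, Eq.~(\ref{52}) reads
\begin{equation}
|E|>5\sqrt{1+\lambda^2+\sqrt{1+2\lambda^2}}.\label{SIG}
\end{equation}
It applies to every polarization. It also covers any finite array of non-overlapping CLSs of equal density, with arbitrary phases. For the scalar diamond chain with unit hopping, Eq.~(\ref{52}) gives $|E|>5\sqrt2\approx7.07$ for any number of excited cells. This is consistent with the numerical thresholds $6.18$ and $6.74$ reported for one and three cells \cite{zegadlo}.

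Finally, we return to unequal coefficients. For a spin vortex, $V=\mathrm{diag}(V_+,V_-)$. We assume $V_\pm>0$, which always holds for attractive interactions.

\begin{result}
Let $V_\pm>0$, and let $B$ be given by Eq.~(\ref{vortex}). For all sufficiently large norms, the spin vortex is stable if $\gamma\gamma_1\geq\zeta^2$, and unstable if $\gamma\gamma_1<\zeta^2$.
\end{result}

\emph{Proof.} We have $\Phi_j^Tw_j\Phi_j=V_+\rho_++V_-\rho_->0$ and $\det w_j=(\gamma\gamma_1-\zeta^2)\rho_+\rho_-$. If $\gamma\gamma_1\geq\zeta^2$, then $w\geq0$. Both $m=\min V_\pm$ and $\Lambda=\|w\|$ are proportional to $\rho$, so Eq.~(\ref{crit}) holds above an explicit norm.

If $\gamma\gamma_1<\zeta^2$, the $8\times8$ matrix $\hat w=w/\rho$ has four negative eigenvalues. For bounded $\omega$ and $\rho\to\infty$, we eliminate the sites outside the core from Eq.~(\ref{ev}). This replaces $K$ by $-U/\rho+O(\rho^{-2})$, where $U=PH(V/\rho)^{-1}HP\geq0$. In terms of the core vectors $\alpha=\rho(\xi+\chi)$ and $\varphi=\xi-\chi$, we obtain
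\[
\omega\varphi=-2\hat w\alpha+O(1/\rho),\qquad\omega\alpha=-U_0\varphi+O(1/\rho),\qquad U_0=(U+\bar U)/2.
\]

The real null vectors of $U_0$ are the linear CLSs $\Phi[v]$ whose components are real multiples of those of the vortex. Take $\hat u=(1,0)$; the other case is analogous. By Eq.~(\ref{cls}), the numbers $v^+\pm\lambda v^-$ and $v^+\pm i\lambda v^-$ must then all be real. So $v^-=0$ and $v^+$ is real, and $U_0$ has rank $7$.

Consequently, $2U_0^{1/2}\hat wU_0^{1/2}$ has at least three negative eigenvalues. These are values of $\omega^2$ for the limiting system. By Hurwitz's theorem, nonreal eigenvalues persist for large $\rho$. $\square$

As an example, take $\lambda=1$, $B=0$ and $\gamma=\gamma_1>0$. For $0\leq\zeta\leq\gamma$ one has $m=\Lambda=\mu$. The vortices are then stable for $|E|>5\sqrt{2+\sqrt3}\approx9.66$. For $\zeta>\gamma$ they are unstable at large norm.

\section{Conclusions}

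We have classified the two-cell compact modes of the SOC diamond chain. Equal interaction coefficients are not needed: compact spin vortices exist for any coefficients, with a suitable Zeeman field. For attractive interactions and large norm, they are stable precisely when $\gamma\gamma_1\geq\zeta^2$.

For equal coefficients, the stability is decided by the explicit function (\ref{D}). No stability area adjoins the FB. The whole minigap is unstable for $\lambda\leq1/3$ and for strong SOC. On the other hand, the optimal condition (\ref{52}) guarantees stability on every bipartite network, including the Lieb and dice lattices. At the linearized level, the question raised in Ref.~\cite{shi} thus has two answers. Radiation destabilizes the weak compact modes of the present chain, but it cannot destabilize strong ones which occupy one sublattice of a bipartite network.

Several points remain open. For intermediate $\lambda$, we have not located the zeros of Eq.~(\ref{D}) between the intervals of Result 3 and the bound (\ref{SIG}). The stability proved here is spectral, and does not exclude a slow nonlinear decay. The exponentially localized discrete solitons of Ref.~\cite{source} were not considered.

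\end{document}
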